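\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\dsub}{d_{\mathrm{sub}}}
\newcommand{\ceil}[1]{\lceil #1\rceil}

\title{A short proof of the dense graph limit theorem\\ for respondent-driven sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Athreya and R\"ollin identified the almost sure limit of a dense random graph whose vertex labels satisfy an ergodic theorem. We prove their result, in full generality, by sorting the labels and computing one mean and one variance. The proof needs no approximation of the kernel, no theory of weak convergence or of $U$-statistics, and no concentration inequality. It also yields an error bound for finite samples.
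\end{abstract}

\section{Introduction}

Respondent-driven sampling (RDS), introduced in \cite{Heckathorn}, explores a social network by letting the people already sampled recruit the next ones. Well-connected people are recruited more often, so the sample gives a distorted picture of the network. Athreya and R\"ollin \cite{AR} determined this distortion for dense networks. If the labels of the sampled vertices have a limiting distribution $\pi$, then the sampled graph converges to the original kernel composed with the quantile function of $\pi$.

The purpose of this article is to give a simpler proof of that theorem. The proof in \cite{AR} has two parts. The first is a strong law for $U$-statistics, obtained as in \cite{Aaronson} by approximating with linear combinations of product functions. The second is an application of McDiarmid's inequality \cite{McDiarmid} to the edges. The shortest route we know in the literature replaces the first part by the argument of \cite{BBD} and \cite[Theorem~2.1]{DGV}. That argument rests on three facts about weak convergence: a countable convergence-determining class exists, products of convergent measures converge, and the portmanteau theorem covers almost everywhere continuous functions. It leaves the second part as it is.

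Closest in spirit to our proof is \cite[Lemma~2.5]{BCLSV}, which treats deterministic labels and an atomless $\pi$. There, suitable partitions of the label space are constructed so that the associated step kernels converge almost everywhere. The node weights are then corrected, and a concentration result for the cut distance is invoked.

Our proof follows a single potential copy of a subgraph as the sample grows. We sort the vertices by label and place the copy at the ranks $\ceil{nu_1},\dots,\ceil{nu_k}$, with $u_1,\dots,u_k$ fixed. The labels at these ranks converge to quantiles of $\pi$, so the probability that the copy is present converges, and the transformed kernel appears directly as the limit. Given the labels, two copies are independent unless they share \emph{two} vertices. The conditional variance is therefore of order $n^{-2}$, which is summable. By contrast, the unconditional variance bound of \cite[Lemma~2.4]{LS} for i.i.d.\ labels is of order $n^{-1}$, and almost sure convergence is obtained there from Azuma's inequality.

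Both ingredients are classical. Lemma~\ref{lem} is the quantile construction behind Skorokhod's representation theorem \cite[Theorem~25.6]{Billingsley}, and quantile functions are used for related graph models in \cite{AHR,TV}. Counting overlaps is the standard way to bound the variance of a subgraph count \cite[Chapter~3]{JLR}, and it is well known that the labels typically contribute larger fluctuations than the edges; see \cite{KR}. Our contribution is the observation that these two ingredients suffice. We prove both from scratch, and the only results that the proof takes for granted are the bounded and monotone convergence theorems.

The remainder of this section fixes notation. Section~2 contains the model and the results, Section~3 the proofs, and Section~4 an application to finite samples.

\subsection{Notation for dense graphs}

We recall a few definitions; see \cite{Lovasz} for background. A \emph{standard kernel} is a symmetric measurable function $\kappa:[0,1]^2\to[0,1]$. Let $F$ be a simple graph on $\{1,\dots,k\}$ with edge set $E(F)$, and let $G$ be a simple graph on $n$ vertices. Write $\mathrm{inj}(F,G)$ for the set of injective maps from the vertices of $F$ to those of $G$ that send edges to edges. With $(n)_k=n(n-1)\cdots(n-k+1)$, set
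\[
t(F,G)=\frac{|\mathrm{inj}(F,G)|}{(n)_k},\qquad
t(F,\kappa)=\int_{[0,1]^k}\prod_{\{a,b\}\in E(F)}\kappa(u_a,u_b)\,du,
\]
where $t(F,G)=0$ if $n<k$. For an enumeration $F_1,F_2,\dots$ of the finite simple graphs up to isomorphism, the \emph{subgraph distance} is
\[
\dsub(G,\kappa)=\sum_{i\ge1}2^{-i}\,|t(F_i,G)-t(F_i,\kappa)|.
\]
Thus $\dsub(G_n,\kappa)\to0$ almost surely if and only if, for each $F$, we have $t(F,G_n)\to t(F,\kappa)$ almost surely.

\section{Model and main results}

For $x\in[0,1]^n$, let $G(x,\kappa)$ be the random graph on $\{1,\dots,n\}$ in which the pairs $\{i,j\}$ are edges independently, with probabilities $\kappa(x_i,x_j)$. For a random vector $X$, this describes the conditional law of $G(X,\kappa)$ given $X$. Graphs of different sizes are defined on one probability space, but nothing is assumed about their joint law.

For a probability measure $\pi$ on $[0,1]$, put
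\begin{gather*}
\tau(q)=\pi([0,q]),\qquad \tau^{-1}(u)=\inf\{q\in[0,1]:\tau(q)\ge u\},\\
\kappa_{\tau^{-1}}(u,v)=\kappa\bigl(\tau^{-1}(u),\tau^{-1}(v)\bigr).
\end{gather*}

\begin{theorem}[{\cite[Theorem~2.1]{AR}}]\label{thm}
Let $\kappa$ be a standard kernel, let $\pi$ be a probability measure on $[0,1]$, and for $n\ge1$ let $X^{(n)}=(X_{n,1},\dots,X_{n,n})$ be a random vector in $[0,1]^n$. Suppose that
\begin{itemize}
\item[\rm(i)] for each bounded measurable $f$, almost surely $\frac1n\sum_{i=1}^nf(X_{n,i})\to\int f\,d\pi$;
\item[\rm(ii)] $\kappa$ is continuous at $(\pi\times\pi)$-almost every point.
\end{itemize}
Then $\dsub\bigl(G(X^{(n)},\kappa),\kappa_{\tau^{-1}}\bigr)\to0$ almost surely.
\end{theorem}

\subsection{Respondent-driven sampling}

In an RDS study, the referrals form a graph $H_n$ on $\{1,\dots,n\}$, which may be random and may depend on the labels. Given $X^{(n)}$ and $H_n$, the graph $G(X^{(n)},H_n,\kappa)$ contains every edge of $H_n$, and contains each other pair $\{i,j\}$ independently with probability $\kappa(X_{n,i},X_{n,j})$.

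\begin{corollary}[{\cite[Corollary~2.2]{AR}}]\label{cor}
Assume {\rm(i)} and {\rm(ii)}, and suppose that $|E(H_n)|/n^2\to0$ almost surely. Then $\dsub\bigl(G(X^{(n)},H_n,\kappa),\kappa_{\tau^{-1}}\bigr)\to0$ almost surely.
\end{corollary}

\subsection{Remarks}

The following comments refer to the proof in Section~3, which does not depend on them.

\medskip\noindent\emph{What the proof uses.}
Condition (i) enters only for $f=\I_{[0,q]}$ with $q$ rational, and $\pi$ may have atoms. For a fixed $F$, conditional independence is needed only among $2|E(F)|$ pairs of vertices at a time. On the other hand, the proof does not give the exponential tail bound that McDiarmid's inequality provides.

\medskip\noindent\emph{Other label spaces.}
The proof also covers labels in a Polish space $\mathcal X$, as discussed in \cite[Section~2.2]{AR}. Take a countable base $B_1,B_2,\dots$ of $\mathcal X$ and put $h(x)=\sum_j2\cdot3^{-j}\,\I[x\in B_j]$. This Borel map is injective, and $h(x_n)\to h(x)$ implies $x_n\to x$, because nearby points of the Cantor set share their initial ternary digits. The image of a Polish space under an injective real-valued Borel map is a Borel set \cite[Theorem~15.1]{Kechris}. So if $\tau$ is the distribution function of $h$ under $\pi$, then $g=h^{-1}\circ\tau^{-1}$ is defined almost everywhere and carries Lebesgue measure to $\pi$. Sort the vertices by $h(X_{n,i})$. Lemma~\ref{lem}, applied to these numbers, shows that almost surely $X_{n,\ceil{nu}}\to g(u)$ for almost every $u$. With $g$ in place of $\tau^{-1}$, the proof of the theorem then gives, almost surely,
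\[
t\bigl(F,G(X^{(n)},\kappa)\bigr)\to\int_{\mathcal X^k}\prod_{\{a,b\}\in E(F)}\kappa(x_a,x_b)\,d\pi(x_1)\cdots d\pi(x_k).
\]

\section{Proof of Theorem~\ref{thm}}

Renumbering the vertices according to their labels, with ties broken by index, affects neither (i), nor the subgraph densities, nor the conditional description of the graph. We may therefore assume that
\[
X_{n,1}\le X_{n,2}\le\dots\le X_{n,n}.
\]

\begin{lemma}\label{lem}
The map $\tau^{-1}$ carries Lebesgue measure on $(0,1]$ to $\pi$. Under {\rm(i)}, almost surely, $X_{n,\ceil{nu}}\to\tau^{-1}(u)$ for all but countably many $u\in(0,1]$.
\end{lemma}

\begin{proof}
Let $\tau_n(q)$ be the fraction of the labels $X_{n,i}$ that are at most $q$. The labels are sorted and $\tau$ is nondecreasing and right-continuous, so for $u\in(0,1]$ and $q\in[0,1]$,
\begin{equation}\label{equiv}
X_{n,\ceil{nu}}\le q\iff u\le\tau_n(q),
\qquad\quad
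\tau^{-1}(u)\le q\iff u\le\tau(q).
\end{equation}
The second equivalence gives the first claim. By (i), almost surely $\tau_n(q)\to\tau(q)$ for all rational $q\in[0,1]$. If $u$ is none of the countably many values $\tau(q)$ at these rationals, then \eqref{equiv} shows that, for each such $q$, the inequalities $X_{n,\ceil{nu}}\le q$ and $\tau^{-1}(u)\le q$ are equivalent for all large $n$. Hence $X_{n,\ceil{nu}}\to\tau^{-1}(u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
Fix a graph $F$ on $\{1,\dots,k\}$ and write $G_n=G(X^{(n)},\kappa)$. For $u\in(0,1]^k$, let $Z_n(u)$ be the indicator that the map $a\mapsto\ceil{nu_a}$ belongs to $\mathrm{inj}(F,G_n)$. Each map arises from a cube of volume $n^{-k}$, so
\[
S_n:=\int Z_n(u)\,du=\frac{(n)_k}{n^k}\,t(F,G_n).
\]
As $(n)_k/n^k\to1$, it suffices to show that $S_n\to t(F,\kappa_{\tau^{-1}})$ almost surely. Let $\E_n$ and $\Cov_n$ denote expectation and covariance given $X^{(n)}$, and put $M_n=\E_nS_n$.

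\smallskip\emph{The mean.}
For almost every $u$, the coordinates $u_a$ are distinct and, by (ii) and the first claim of Lemma~\ref{lem}, $\kappa$ is continuous at each point $(\tau^{-1}(u_a),\tau^{-1}(u_b))$ with $a\ne b$. For such $u$, the ranks $\ceil{nu_a}$ are distinct once $n$ is large. So, by the second claim, almost surely we have for almost every $u$ and large $n$ that
\begin{equation}\label{mean}
\E_nZ_n(u)=\prod_{\{a,b\}\in E(F)}\kappa\bigl(X_{n,\ceil{nu_a}},X_{n,\ceil{nu_b}}\bigr)
\;\longrightarrow\prod_{\{a,b\}\in E(F)}\kappa_{\tau^{-1}}(u_a,u_b).
\end{equation}
Bounded convergence gives $M_n\to t(F,\kappa_{\tau^{-1}})$ almost surely.

\smallskip\emph{The variance.}
Given $X^{(n)}$, the indicators $Z_n(u)$ and $Z_n(v)$ are independent unless they involve a common pair of vertices, that is, unless
\[
\ceil{nu_a}=\ceil{nv_c}\quad\text{and}\quad\ceil{nu_b}=\ceil{nv_d}\qquad\text{for some $a\ne b$ and $c\ne d$.}
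\]
Each of the at most $k^4$ choices of $(a,b,c,d)$ defines a set of points $(u,v)$ of volume $n^{-2}$. Since a covariance of indicators is at most $1$,
\begin{equation}\label{var}
\E_n(S_n-M_n)^2=\iint\Cov_n\bigl(Z_n(u),Z_n(v)\bigr)\,du\,dv\le\frac{k^4}{n^2}.
\end{equation}
Thus $\sum_n(S_n-M_n)^2$ has finite expectation. It is therefore finite almost surely, and $S_n-M_n\to0$ almost surely.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Repeat the proof, conditioning on both $X^{(n)}$ and $H_n$. The edges are still conditionally independent, so \eqref{var} holds. The value of $\E_nZ_n(u)$ changes only if some pair $\{\ceil{nu_a},\ceil{nu_b}\}$ is an edge of $H_n$. These $u$ form a set of volume at most $k^2|E(H_n)|/n^2\to0$, so the limit of $M_n$ is the same as before.
\end{proof}

\section{Applications}

The same computation measures how far a finite sample is from the limit. We keep the notation of Section~3, take $\kappa$ to be Borel, and put
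\[
\Delta_n=\int_0^1\!\!\int_0^1\bigl|\kappa\bigl(X_{n,\ceil{nu}},X_{n,\ceil{nv}}\bigr)-\kappa_{\tau^{-1}}(u,v)\bigr|\,du\,dv.
\]

\begin{proposition}
For every $n$ and every graph $F$ on $k$ vertices,
\[
\E\bigl|t(F,G_n)-t(F,\kappa_{\tau^{-1}})\bigr|\le\frac{2k^2}{n}+|E(F)|\,\E\Delta_n.
\]
\end{proposition}

\begin{proof}
Let $R_n$ be the integral over $(0,1]^k$ of the first product in \eqref{mean}. The $u$ for which two ranks coincide have volume $1-(n)_k/n^k\le k^2/(2n)$. This bounds both $|t(F,G_n)-S_n|$ and $|M_n-R_n|$. By \eqref{var}, $\E|S_n-M_n|\le k^2/n$. Finally, replacing the factors in \eqref{mean} one at a time gives $|R_n-t(F,\kappa_{\tau^{-1}})|\le|E(F)|\,\Delta_n$.
\end{proof}

By \eqref{equiv}, exactly one of $X_{n,\ceil{nu}}$ and $\tau^{-1}(u)$ is at most $q$ on an interval of values $u$ of length $|\tau_n(q)-\tau(q)|$. This makes $\Delta_n$ easy to bound. The two-group kernel of \cite[Section~4.3]{AR} depends on each argument only through whether it exceeds a threshold $\gamma$, so
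\[
\Delta_n\le2\,|\tau_n(\gamma)-\tau(\gamma)|.
\]
If instead $\kappa$ is $L$-Lipschitz in each argument, then integrating over $q$ gives
\[
\Delta_n\le2L\int_0^1\bigl|X_{n,\ceil{nu}}-\tau^{-1}(u)\bigr|\,du=2L\int_0^1|\tau_n(q)-\tau(q)|\,dq.
\]
In both cases, up to a term of order $1/n$, the error in each subgraph density is controlled by the error in the empirical distribution function of the labels.

\end{document}
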